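\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\mm}{\mathbf m}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Second order phase transitions in random media at all scales]{Stochastic homogenization of second order phase transition models at all scales, and the critical scale for unstable coefficients}
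\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider second order phase transition energies in dimension $n\ge2$, with interface thickness $\e$, in a stationary random medium of length scale $\delta$. We prove almost sure $\Gamma$-convergence to a homogeneous surface energy for every limit of $\e/\delta$ in $[0,\infty]$. The regime $\delta\ll\e$ requires a weak mixing condition, and the regime $\e\ll\delta$ requires mixing or uniform continuity; an example shows that ergodicity is not enough in either. For independent gradient coefficients and $\delta\ll\e$, we then replace the usual smallness assumption on the negative part of the coefficient by an assumption on its mean. Homogenization holds if $(\delta/\e)^n|\log\e|$ stays below a constant given by a variational formula, and the $\Gamma$-limit is $-\infty$ above a second such constant. The two constants coincide if $n\le7$, and in every dimension if the law has no atom at its minimum.
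\end{abstract}
\maketitle

\section{Introduction}
The theorem of {\sc Modica and Mortola} \cite{MM} obtains the area of an interface as the $\Gamma$-limit of diffuse energies with transition layers of thickness $\e\to0$. In models of membranes and other pattern forming systems, such as those of {\sc Seul and Andelman} \cite{SA}, the energy also contains second derivatives, and the coefficient of the gradient term may be negative. If the material has random impurities of size $\delta$, one is led to the functionals
\begin{equation}\label{intro1}
\cE_{\e,\delta}[\omega](u,A)=\frac1\e\int_A f\Big(\omega,\frac x\delta,u,\e\nabla u,\e^2\nabla^2u\Big)\dd x .
\end{equation}
The model density is $f=a(\omega,x)W(u)+b(\omega,x)|\xi|^2+c(\omega,x)|\zeta|^2$, where $W$ is a double well potential.

For homogeneous materials the sharp interface limit was found by {\sc Fonseca and Mantegazza} \cite{FM} when $b=0$, and by {\sc Chermisi, Dal Maso, Fonseca and Leoni} \cite{CDFL} and {\sc Cicalese, Spadaro and Zeppieri} \cite{CSZ} when $b$ is slightly negative; see \cite{BDT} for higher orders. Our starting point is the work of {\sc Donnarumma} \cite{D}. Following the first order results of \cite{Mar,Mor}, it shows that \eqref{intro1} homogenizes almost surely when $\delta=\e$ and the negative part of $b$ is uniformly small. The regimes $\e\ll\delta$ and $\delta\ll\e$ are left open there.

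These regimes have been studied mainly for first order energies. Periodic media are treated by {\sc Ansini, Braides and Chiad\`o Piat} \cite{ABC} and by {\sc Cristoferi, Fonseca and Ganedi} \cite{CFG1,CFG2}. For random Allen--Cahn energies with $\delta\ll\e$, {\sc Morfe and Wagner} \cite{MW1,MW2} prove homogenization when $\delta/\e$ vanishes fast enough, and show that rare events can destroy it otherwise. For the random checkerboard their condition is $(\delta/\e)^n|\log\e|\to0$. They prove by large deviations that it is sharp for $n=1$, and expect it to be unnecessary for $n\ge2$. Periodic nonlocal higher order energies in dimension one are studied in \cite{CSV}.

In the first part of this paper we extend the theorem of \cite{D} to the whole range $\e/\delta\to\ell\in[0,\infty]$ (Theorem \ref{mainA}). The densities are those of \cite{D}, with a continuity assumption in $(u,\xi,\zeta)$; they need not be convex. For $\ell=\infty$ we assume weak mixing, and for $\ell=0$ either weak mixing or uniform continuity in $x$. No rate is imposed on $\e/\delta$, and one event of full probability serves for all sequences. Under ergodicity alone the statement is false at both ends of the range (Proposition \ref{counter}).

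In the second part we remove the pointwise smallness assumption on the negative term, for the energy
\begin{equation}\label{intro2}
\cG_{\e,\delta}[\omega](u,A)=\int_A\frac{(1-u^2)^2}{\e}+\e\, b\Big(\omega,\frac x\delta\Big)|\nabla u|^2+\e^3|\nabla^2u|^2\dd x
\end{equation}
with a random checkerboard $b$ and $\delta\ll\e$. Only the mean of $b$ has to lie in the range of \cite{CDFL,D}. We find a transition at the scale
\begin{equation}\label{intro3}
\delta=\kappa^{1/n}\,\e\,|\log\e|^{-1/n},
\end{equation}
where $\kappa$ is the least entropy of a fluctuation of $b$ that makes a pure phase unstable. Below this scale the energies converge to the surface energy of the averaged medium, and above it they converge to $-\infty$. The precise statement is Theorem \ref{mainB}; the constant is shown to be exact unless $n\ge8$ and the law has an atom at its minimum. The mechanism resembles that of Lifshitz tails. Heuristically, there are $\e^{-n}\exp(-\kappa(\e/\delta)^n)$ unstable spots, each lowering the energy by about $\e^{n-1}$, and the product is of order one at \eqref{intro3}. Nonnegative energies have no transition of this kind.

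Let us describe the proofs. The main point is the lower bound, since interfaces may seek out the places where the medium is atypical. We first turn a local $\Gamma$-liminf inequality into a pointwise inequality for a mollified phase indicator. By the isoperimetric inequality the error is proportional to the local energy, so it can be integrated over arbitrarily large domains. We then show that a sparse random set on which this inequality fails can be ignored. This uses a multiscale scheme of the kind familiar in percolation theory. For \eqref{intro2} we add a stability estimate on cubes of subcritical entropy, and we count the remaining cubes.

Section \ref{s:not} fixes the notation and Section \ref{s:main} states the results. Section \ref{s:gamma} contains the deterministic tools. The two main theorems are proved in Sections \ref{s:stoch} and \ref{s:crit}. Appendix \ref{s:app} contains two auxiliary lemmas.

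\section{Notation}\label{s:not}
Throughout, $n\ge2$. We write $\cA$ for the bounded open subsets of $\R^n$ and $\cA_1$ for those with $C^1$ boundary. The open ball of radius $t$ and the open cube of side $t$ centered at $x$ are $B_t(x)$ and $Q_t(x)$. For $\nu\in\mathbb S^{n-1}$ we set $Q^\nu_t(x)=x+R_\nu Q_t(0)$, with orthogonal matrices $R_\nu$ chosen as in \cite{D}, so that $R_\nu e_n=\nu$. The center is omitted when it is $0$. We put $A_t=\{x:B_t(x)\subset A\}$. The Lebesgue measure and the indicator of $E$ are $|E|$ and $\chi_E$.

We fix a radial mollifier $\rho\ge0$ supported in $B_{1/2}$, and set $\rho_t=t^{-n}\rho(\cdot/t)$,
\[
\bar u^\nu_x(y)=\operatorname{sign}((y-x)\cdot\nu),\qquad u^\nu_{x,\e}=\rho_\e*\bar u^\nu_x .
\]
Points of $\R\times\R^n\times\R^{n\times n}$ are written $z=(u,\xi,\zeta)$, and $D_\e u=(u,\e\nabla u,\e^2\nabla^2u)$.

For $u\in BV(A;\{-1,1\})$ the normal $\nu_u$ to the jump set $J_u$ points into $\{u=1\}$. We set
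\[
\cP_g(u,A)=\int_{J_u\cap A}g(x,\nu_u)\dd\HH ,
\]
and $\cP_g(u,A)=+\infty$ for all other $u\in L^2(A)$. Surface densities are extended to be positively one-homogeneous in $\nu$. The notation $\cE_j\to\cP_g$ means that $\cE_j(\cdot,A)$ $\Gamma$-converges to $\cP_g(\cdot,A)$ in $L^2(A)$ for every $A\in\cA_1$. The positive constants $c,C$ may change from line to line.

\section{Setting of the problem and main results}\label{s:main}
\subsection{Setting in deterministic environments and preliminary results}
As in \cite{D}, $W\colon\R\to[0,\infty)$ is continuous, vanishes exactly at $\pm1$, and satisfies
\begin{equation}\label{W}
W(s)\ge(|s|-1)^2,\qquad W(s)\le c_0W(t)+c_0\quad\text{if }|s|\le|t|.
\end{equation}
By \cite[Proposition 3.9 and Theorem 1.2]{CDFL}, see also \cite[Theorems 3.1 and 3.2]{D}, there is $q^*>0$ with the following property. If $q<q^*/n$, then
\begin{equation}\label{interp}
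q\e^2\int_A|\nabla u|^2\dd x\le\int_AW(u)+\e^4|\nabla^2u|^2\dd x\qquad\text{for }u\in W^{2,2}(A),
\end{equation}
provided $A$ is a rectangle with sides at least $\e$, or $A\in\cA_1$ and $\e<\e_0(A,q)$. Fix $0<q<q^*/n$ and $0<c_1\le c_2$. Let $\cF$ be the class of Borel functions $f(x,z)$ such that
\[
c_1\big(W(u)-q|\xi|^2+|\zeta|^2\big)\le f(x,z)\le c_2\big(W(u)+q|\xi|^2+|\zeta|^2\big).
\]
Put $h(z)=W(u)+|\xi|^2+|\zeta|^2$. For $f\in\cF$ and $\e>0$ we define
\begin{gather*}
e(u)=\e^{-1}f(x,D_\e u),\qquad h_\e(u)=\e^{-1}h(D_\e u),\\
\cE(u,A)=\int_Ae(u)\dd x,\qquad \cM_\e(u,A)=\int_Ah_\e(u)\dd x,
\end{gather*}
with value $+\infty$ outside $W^{2,2}(A)$, and
\[
\mm(Q^\nu_t(x))=\inf\big\{\cE(u,Q^\nu_t(x)):u=u^\nu_{x,\e}\text{ near }\partial Q^\nu_t(x)\big\}.
\]
For a sequence $(f_j,\e_j)$ we write $e_j,\cE_j,\mm_j$. Clearly $|e(u)|\le Ch_\e(u)$. Using \eqref{interp} with a slightly larger $q$, we get
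\begin{equation}\label{coer}
\cE(u,A)\ge c\,\cM_\e(u,A)
\end{equation}
for rectangles with sides at least $\e$, and for $A\in\cA_1$ when $\e$ is small.

Let $(\Omega,\cI,\PP)$ be a complete probability space with a group $(\tau_y)$ of measure preserving maps, indexed by $\Z^n$ or $\R^n$. A function $F(\omega,x,\dots)$ is \emph{stationary} if it is jointly measurable and $F(\tau_y\omega,x,\dots)=F(\omega,x+y,\dots)$. We shall use the following known results.

\begin{theorem}\label{known}
\begin{enumerate}
\item[(a)] \cite[Theorem 3.4, Proposition 3.6]{D} If $f_j\in\cF$ and $\e_j\to0$, then $\cE_j\to\cP_g$ along a subsequence. Here $g$ is Borel, $c\le g\le C_0$ for $|\nu|=1$, with constants depending only on $\cF$, and along that subsequence
\[
g(x,\nu)=\limsup_{t\to0}\liminf_{j\to\infty}t^{1-n}\mm_j(Q^\nu_t(x)).
\]
\item[(b)] \cite[Theorems 3.10 and 3.11]{D} If $f$ is stationary and $f(\omega,\cdot)\in\cF$, then almost surely $\cE_{\e,\e}[\omega]\to\cP_{\sigma(\omega)}$. Here $\sigma(\omega,\nu)=\lim_{t\to\infty}t^{1-n}\mm(Q^\nu_t)$, with $\mm$ computed for $f(\omega,\cdot)$ and $\e=1$.
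\item[(c)] \cite[Theorem 2.7]{BR} If $g(\omega,x,\nu)$ is stationary and bounded between positive constants, then almost surely $\cP_{g(\omega,\cdot/\delta,\cdot)}\to\cP_{g_{\hom}(\omega)}$ as $\delta\to0$, with $g_{\hom}$ measurable and independent of $x$.
\end{enumerate}
\end{theorem}

In \cite{D} the limit densities are taken even in $\nu$, only to shorten the notation (Remark 3.5 there). We keep track of the orientation instead. By lower semicontinuity, limit densities independent of $x$ are convex \cite[Section 5.2]{AFP}. They therefore belong to the compact class $\Phi$ of convex, positively one-homogeneous functions $\phi$ with $0\le\phi\le C_0|\cdot|$.

If $f\in\cF$ does not depend on $x$, we call $\sigma[f]$ the density given by (b). Placing copies of one competitor side by side along $\nu^\perp$, we see that
\begin{equation}\label{tiling}
\sigma[f](\nu)\le t^{1-n}\mm(Q^\nu_t)\qquad\text{whenever }t\ge\e .
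\end{equation}

\subsection{Setting in random environments and stochastic homogenization}
A \emph{regular random density} is a stationary $f$ with $f(\omega,\cdot)\in\cF$ such that, uniformly in $(\omega,x)$,
\begin{align}
|f(\omega,x,z)-f(\omega,x,z')|&\le C\big(h(z)+h(z')\big)^{1/2}|z-z'|&&\text{if }u=u',\label{reg1}\\
|f(\omega,x,z)-f(\omega,x,z')|&\le\varpi_R(|u-u'|)(1+|\xi|^2+|\zeta|^2)&&\text{if }(\xi,\zeta)=(\xi',\zeta').\label{reg2}
\end{align}
In \eqref{reg2}, $|u|,|u'|\le R$ and $\varpi_R$ is a modulus of continuity, for every $R>0$. The model densities satisfy both conditions. We write $\mm_{\e,\delta}$ for the minimum problem associated with \eqref{intro1}.

Let $\cI(U)$ be the $\sigma$-algebra generated by the null sets and by the integrals of $f(\omega,\cdot,z)$ over Borel subsets of $U$, for all $z$. Set
\[
\alpha(r)=\sup\big\{|\PP(E\cap F)-\PP(E)\PP(F)|:E\in\cI(B_r(x)),\,F\in\cI(B_r(y)),\,|x-y|\ge3r\big\}.
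\]
We consider three further conditions.
\begin{enumerate}
\item[(M)] The group is ergodic and $\alpha(r)\le C(\log r)^{-18n}$ for $r\ge2$.
\item[(U)] $|f(\omega,x,z)-f(\omega,y,z)|\le\varpi(|x-y|)h(z)$ for a modulus of continuity $\varpi$.
\item[(S)] There is a stationary $g$ with $c\le g\le C_0$ such that $\cE_{\e,1}[\omega]\to\cP_{g(\omega)}$ as $\e\to0$, for every $\omega$.
\end{enumerate}
The exponent in (M) has not been optimized. Condition (S) says only that the medium has a sharp interface limit at fixed $\delta$. By Lemma \ref{Sholds} it holds for checkerboards. It also holds under (U), and then $g(\omega,x,\cdot)=\sigma[f(\omega,x,\cdot)]$.

The limit densities are
\begin{equation}\label{sigmas}
\sigma_0=g_{\hom},\qquad
\sigma_\ell(\nu)=\lim_{t\to\infty}\frac{\mm_{\ell,1}(Q^\nu_t)}{t^{n-1}}\quad(0<\ell<\infty),\qquad
\sigma_\infty=\sigma[\bar f],
\end{equation}
where
\begin{equation}\label{fbar}
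\bar f(\omega,z)=\lim_{t\to\infty}\ \inf_{\varphi\in C_c^\infty(Q_t)}\fint_{Q_t}f(\omega,x,u,\xi,\zeta+\nabla^2\varphi)\dd x .
\end{equation}
We shall see that these limits exist almost surely, and that $\sigma_\ell$ has a version which is continuous in $\ell\in(0,\infty)$. We use that version.

\begin{theorem}[Stochastic homogenization at all scales]\label{mainA}
Let $f$ be a regular random density. There is an event of probability one on which, for all sequences $\e_j,\delta_j\to0$ with $\e_j/\delta_j\to\ell$, we have
\[
\cE_{\e_j,\delta_j}[\omega]\to\cP_{\sigma_\ell(\omega)}
\]
in each of the following cases:
\begin{enumerate}
\item[(i)] $0<\ell<\infty$;
\item[(ii)] $\ell=0$ and {\rm(U)} holds;
\item[(iii)] $\ell=0$ and {\rm(S)}, {\rm(M)} hold;
\item[(iv)] $\ell=\infty$ and {\rm(M)} holds.
\end{enumerate}
In {\rm(iii)} and {\rm(iv)} the $\Gamma$-limsup inequality holds without {\rm(M)}. If the group is ergodic, $\sigma_\ell$ is deterministic.
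\end{theorem}

In particular, independent checkerboards homogenize in every regime. Case (i) is a short consequence of \cite{D}. In the other cases the additional assumptions cannot be dropped.

\begin{proposition}\label{counter}
There is an ergodic regular random density, smooth in $x$ and satisfying {\rm(S)}, with the following property. For $\ell=0$ and for $\ell=\infty$ there are deterministic sequences $\e_j,\delta_j\to0$ with $\e_j/\delta_j\to\ell$ such that, almost surely, $\cE_{\e_j,\delta_j}[\omega]$ does not converge to $\cP_{\sigma_\ell}$.
\end{proposition}

\subsection{Unstable coefficients}\label{ss:unst}
Now let $W(u)=(1-u^2)^2$. Let $b(\omega,x)=b_k(\omega)$ on $k+[0,1)^n$, $k\in\Z^n$, where the $b_k$ are independent, identically distributed, bounded and not constant. We assume only that
\[
\bar b:=\EE b_0>-q^*/n .
\]
Let $\bar\cG_\e$ be the functional \eqref{intro2} with $\bar b$ in place of $b$. Its density lies in $\cF$ for suitable $q,c_1,c_2$. Thus $\bar\cG_\e\to\cP_{\bar\sigma}$, where $\bar\sigma>0$ is constant on $\mathbb S^{n-1}$ by isotropy.

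Put $s_+=\bar b-\operatorname{ess\,inf}b_0$, and let
\[
I(s)=\sup_{t\in\R}\big\{ts-\log\EE e^{t(\bar b-b_0)}\big\},\qquad s\ge0,
\]
be the Cram\'er rate function. For $0<\theta\le1$, let $\kappa(\theta)$ be the infimum of $\int_{\R^n}I(V)\dd x$ over all measurable $V\ge0$ such that
\begin{equation}\label{kappa}
\int_{\R^n}V|\nabla u|^2\dd x>\theta\,\bar\cG_1(u,\R^n)\qquad\text{for some }u\in\pm1+C_c^\infty(\R^n).
\end{equation}
This is nondecreasing in $\theta$. We set $\kappa=\kappa(1)$ and $\kappa_-=\lim_{\theta\uparrow1}\kappa(\theta)$.

\begin{theorem}[The critical scale]\label{mainB}
\begin{enumerate}
\item[(i)] We have $0<\kappa_-\le\kappa$, and $\kappa_-=\kappa$ if $n\le7$ or if $\PP(b_0=\operatorname{ess\,inf}b_0)=0$. Moreover, $\kappa<\infty$ if and only if some $u\in1+C_c^\infty(\R^n)$ has negative energy for the constant coefficient $\operatorname{ess\,inf}b_0$.
\end{enumerate}
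Almost surely, the following holds for all sequences with $\e_j\to0$ and $\delta_j/\e_j\to0$.
\begin{enumerate}
\item[(ii)] If $\limsup_j(\delta_j/\e_j)^n|\log\e_j|<\kappa_-$, then $\cG_{\e_j,\delta_j}[\omega]\to\cP_{\bar\sigma}$. For $A\in\cA_1$, sequences with energy bounded from above are precompact in $L^2(A)$.
\item[(iii)] If $\liminf_j(\delta_j/\e_j)^n|\log\e_j|>\kappa$, then for every nonempty $A\in\cA_1$ the $\Gamma$-limit of $\cG_{\e_j,\delta_j}[\omega](\cdot,A)$ is $-\infty$ at every $u\in L^2(A;\{-1,1\})$.
\end{enumerate}
\end{theorem}

We do not treat the borderline case in which the limit equals $\kappa$. We also do not know whether $\kappa_-=\kappa$ when $n\ge8$ and the law has an atom at its minimum.

\section{$\Gamma$-convergence}\label{s:gamma}
In this section all densities belong to $\cF$, and $\e_j\to0$.

\subsection{Coercivity and localization}
Since $e(u)$ changes sign, we need a weighted form of \eqref{coer}. Let $A\in\cA_1$ and $D=A/\e$, with $\e$ small. Integration along segments transversal to $\partial D$ gives
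\begin{equation}\label{strip}
\int_{D\setminus D_s}|\nabla u|^2\dd x\le Cs\,\cM_1(u,D)\qquad(0<s\le1).
\end{equation}

\begin{lemma}\label{weight}
Let $A\in\cA_1$, let $\psi\colon\R^n\to[0,1]$ be Lipschitz, and let $\cM_\e(u,A)<\infty$. Then
\[
\int_A\psi\,e(u)\dd x\ge c\int_A\psi\,h_\e(u)\dd x-\big(C\e\operatorname{Lip}\psi+o(1)\big)\cM_\e(u,A),
\]
where $o(1)\to0$ as $\e\to0$, uniformly in $f$, $\psi$ and $u$.
\end{lemma}
\begin{proof}
Rescale to thickness $1$ on $D=A/\e$. For $c\le c_1$ as in \eqref{coer}, the function $F=e(u)-ch_1(u)$ has nonnegative integral over every unit cube in $D$. Also $|F|\le Ch_1(u)$ and $F\ge-C|\nabla u|^2$.

Fix $R\ge\sqrt n$ and $s\in(0,1)$. Take a partition of unity $(\eta_i)$ with $\operatorname{Lip}\eta_i\le C/R$, subordinate to balls $B_R(x_i)$ whose doubles have bounded overlap. Since $\partial A$ is $C^1$, for small $\e$ there are half-spaces $H_i$ (possibly $\emptyset$ or $\R^n$) such that $(D\triangle H_i)\cap B_{2R}(x_i)\subset D\setminus D_s$. Tile $H_i$ by unit cubes and freeze $\psi\eta_i$ on each of them. This gives
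\[
\int_{H_i}\psi\eta_iF\dd x\ge-C(\operatorname{Lip}\psi+R^{-1})\,\cM_1(u,D\cap B_{2R}(x_i)).
\]
Summing and using \eqref{strip}, we get $\int_D\psi F\ge-C(\operatorname{Lip}\psi+R^{-1}+s)\cM_1(u,D)$. As $R$ and $s$ are arbitrary, the claim follows.
\end{proof}

Let $T(s)=\min\{1,(s+\frac12)_+\}$. By \eqref{W},
\[
|\nabla T(u)|\le Ch_\e(u),\qquad |u-(2T(u)-1)|^2\le CW(u).
\]
Hence, if $U\in\cA$ and $\cM_{\e_j}(u_j,U)\le M$, a subsequence converges in $L^2(U)$ to some $u\in BV(U;\{-1,1\})$ with $\HH(J_u)\le CM$. Along a further subsequence, $e_j(u_j)\dd x$ and $h_{\e_j}(u_j)\dd x$ converge weakly$^*$ in $U$ to measures $\mu$ and $\mu'$, which we call the \emph{limit measures}. They satisfy
\begin{equation}\label{measures}
c\mu'\le\mu\le C\mu',\qquad\text{and}\qquad\mu(U)\le\liminf_j\cE_j(u_j,U)\ \text{ if }U\in\cA_1 .
\end{equation}
The first inequality follows from \eqref{coer} on balls and the Besicovitch covering theorem. The last follows from Lemma \ref{weight} with weight $1-\psi$, where $\psi\in C_c^1(U;[0,1])$.

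\begin{lemma}\label{local}
Assume that $\cE_j\to\cP_g$. Then $\mu\ge\cP_g(u,\cdot)$ for every limit measure. If $y_j\to0$, the functionals with densities $f_j(\cdot+y_j,\cdot)$ also converge to $\cP_g$. The same statements hold for a sequence $\cP_{g_j}\to\cP_g$ with $c\le g_j\le C_0$.
\end{lemma}
\begin{proof}
The inequality holds on balls $B\subset\subset U$ with $\mu'(\partial B)=0$, hence on all Borel sets. Translations by $y_j$ do not change limit measures. With \eqref{measures}, this gives the liminf inequality for the translated functionals.

For the limsup inequality, extend $u\in BV(A;\{-1,1\})$ to a ball $B\supset\supset A$ so that $\HH(J_u\cap\partial A)=0$, and take a recovery sequence on $B$. By the first claim and \eqref{measures}, its limit measures satisfy $\mu=\cP_g(u,\cdot)$ and $\mu'(\partial A)=0$. So the energies of its translates on $A$ converge to $\cP_g(u,A)$. The proof for $\cP_{g_j}$ is the same.
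\end{proof}

\subsection{The upper bound}
The next lemma is De Giorgi's slicing argument; compare the fundamental estimate in \cite{D}.

\begin{lemma}\label{match}
If $Q^\nu_1\subset\subset A\in\cA_1$ and $u_j\to\bar u^\nu_0$ in $L^2(A)$, then
$\liminf_j\mm_j(Q^\nu_1)\le\liminf_j\cE_j(u_j,A)$.
\end{lemma}
\begin{proof}
We may assume that the right-hand side is a finite limit and that the limit measures exist. Put $v_j=u^\nu_{0,\e_j}$ and $\Sigma=\overline{Q^\nu_{1-s}}\setminus Q^\nu_{1-2s}$, where $\mu'(\partial\Sigma)=0$. Divide $\Sigma$ into about $s/\e_j$ concentric layers of width comparable to $\e_j$. In each layer pass from $u_j$ to $v_j$ by a cut-off function, and call the result $w$. By \eqref{W} and the continuity of $W$, for every $\gamma>0$ we have, in that layer,
\[
h(D_{\e_j}w)\le\gamma+C_\gamma\big(h(D_{\e_j}u_j)+h(D_{\e_j}v_j)+|u_j-v_j|^2\big).
\]
Averaging over the layers, we find one in which the energy of $w$ is at most $C\gamma+o(1)$. Therefore
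\[
\limsup_j\mm_j(Q^\nu_1)\le\mu(Q^\nu_1)+C\big(\mu'(\Sigma)+s+\gamma\big).
\]
Let $\gamma,s\to0$ and use \eqref{measures}.
\end{proof}

By translating the interface, we shall need the cell problems only on average.

\begin{proposition}\label{upper}
Let $\phi\in\Phi$. Suppose that for every $\nu\in\mathbb S^{n-1}\cap\mathbb Q^n$ and $\gamma>0$ there are $t_j\to0$, with $t_j\ge\e_j$, such that
\begin{equation}\label{avg}
\limsup_j\fint_Bt_j^{1-n}\mm_j(Q^\nu_{t_j}(y))\dd y\le\phi(\nu)+\gamma\qquad\text{for every ball }B .
\end{equation}
Then $\Gamma\text{-}\limsup_j\cE_j(\cdot,A)\le\cP_\phi(\cdot,A)$ for every $A\in\cA_1$.
\end{proposition}
\begin{proof}
By polyhedral approximation and Reshetnyak's continuity theorem, it suffices to consider $u$ defined on $\R^n$, with polyhedral jump set, rational normals and $\HH(J_u\cap\partial A)=0$. Choose finitely many disjoint closed $(n-1)$-cubes, contained in $A$ and in the interiors of the faces, which cover $J_u\cap A$ up to area $\gamma$. Tile each of them, up to area $o(1)$, by disjoint cubes $Q^\nu_{t_j}(x_i)$ centered on it. Here $\nu$ and $t_j$ depend on the face.

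Let $s$ be small and $y\in B_s$. Define $u_{j,y}$ to be an almost minimizer of $\mm_j$ on each $Q^\nu_{t_j}(x_i+y)$, and $\rho_{\e_j}*u(\cdot-y)$ elsewhere. Its energy in $A$ outside the cubes is at most $C\gamma$ for large $j$. The integrands in \eqref{avg} are uniformly bounded, so \eqref{avg} holds for $B=B_s(x)$ uniformly in $x\in\overline A$. Averaging in $y$, we find $y_j\in B_s$ with
\[
\limsup_j\cE_j(u_{j,y_j},A)\le\cP_\phi(u,A)+C(u)\gamma .
\]
The total volume of the cubes tends to zero. By \eqref{W} and \eqref{coer} it follows that $u_{j,y_j}-u(\cdot-y_j)\to0$ in $L^2(A)$. Let $s\to0$ and $\gamma\to0$.
\end{proof}

\subsection{Good balls}
For a ball $B_t(x)$ put $H=t\fint_{B_t(x)}h_\e(u)\dd y$. If $t\ge\e$, then
\begin{equation}\label{iso}
\min_{s\in\{0,1\}}\fint_{B_t(x)}|T(u)-s|\dd y\le C\min\{1,H^{n/(n-1)}\}.
\end{equation}
To see this, take $t=1$ and $H$ small. Since $|\{|u|<3/4\}|\le CH$, one of the sets $\{\pm u\ge3/4\}$ fills a third of the ball; say $\{u\le-3/4\}$ does. Let $\tilde T$ be Lipschitz, equal to $0$ below $-3/4$ and to $1$ above $-1/2$. Then $|\nabla\tilde T(u)|\le Ch_\e(u)$, and the Sobolev--Poincar\'e inequality gives $|\{u>-1/2\}|\le CH^{n/(n-1)}$. This proves \eqref{iso}.

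\begin{definition}
Given $f$, $\e$, $\phi\in\Phi$ and $K\ge1$, set
\[
\Delta_K(B_t(x))=\sup\Big\{t\,\phi\big(\nabla\rho_t*T(u)(x)\big)-t\,\rho_t*e(u)(x):\ t\fint_{B_t(x)}h_\e(u)\dd y\le K\Big\}.
\]
The ball is \emph{$K$-good} if $t\ge K\e$ and $\Delta_K(B_t(x))\le1/K$.
\end{definition}

This notion is invariant under a simultaneous dilation of the ball, the density and $\e$.

\begin{lemma}\label{good}
\begin{enumerate}
\item[(i)] For $\gamma\in(0,1)$ there is $K_\gamma\ge1/\gamma$ such that, on every $K_\gamma$-good ball, all $u$ of finite energy satisfy
\begin{equation}\label{goodineq}
\phi\big(\nabla\rho_t*T(u)(x)\big)\le\rho_t*e(u)(x)+\gamma\fint_{B_t(x)}h_\e(u)\dd y .
\end{equation}
\item[(ii)] If $\cE_j\to\cP_g$ and $\phi_j\to\phi$ in $\Phi$, then $\limsup_j\Delta_K(B_1)$ is at most
\begin{equation}\label{sharpdefect}
\sup\Big\{\phi\Big(\int_{J_u}\rho\,\nu_u\dd\HH\Big)-\int_{J_u}\rho\,g(x,\nu_u)\dd\HH\Big\},
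\end{equation}
where $u$ ranges over $BV(B_1;\{-1,1\})$ with $\HH(J_u)\le CK$.
\item[(iii)] For every $K$ there is $L_K\ge K$ with the following property. If $f\in\cF$ is independent of $x$ and $\phi=\sigma[f]$, then $\Delta_K\le1/(2K)$ on all balls of radius at least $L_K\e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Rescale the ball to $B_1$, so that $\e\le1/K$. For large $K$, Lemma \ref{weight} gives $\int\rho\,e(u)\ge-\gamma H/2$. If $u$ violates \eqref{goodineq}, then \eqref{iso} yields $\gamma H/2<C\min\{1,H^{n/(n-1)}\}$. Thus $c\gamma^{n-1}\le H\le C/\gamma$. For $K\ge C/\gamma$ we obtain $\Delta_K\ge c\gamma^n$, which contradicts goodness when $K$ is large.

(ii) Apply compactness and Lemma \ref{local} to almost maximizers.

(iii) Otherwise there are $f_j$ independent of $x$, and $\e_j\to0$, with $\Delta_K(B_1)>1/(2K)$. Along a subsequence $\sigma[f_j]\to\phi$ and $\cE_j\to\cP_g$. By \eqref{tiling} and Theorem \ref{known}(a), $g\ge\phi$. Then \eqref{sharpdefect} is nonpositive by Jensen's inequality, contradicting (ii).
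\end{proof}

Suppose that $A\in\cA_1$, $t\ge\e/\gamma$, and \eqref{goodineq} holds for all $x$ in a measurable set $G\subset A_t$. Integrate over $G$ and use Lemma \ref{weight} with weight $1-\rho_t*\chi_G$. We get
\begin{equation}\label{integrated}
\int_G\phi\big(\nabla\rho_t*T(u)\big)\dd x\le\cE(u,A)+(C\gamma+o(1))\cM_\e(u,A).
\end{equation}
In this computation $\phi$ may depend on $x$.

\section{Stochastic homogenization}\label{s:stoch}
\subsection{Removal of sparse sets}
A random set $S(\omega)\subset\R^n$ is \emph{$t$-local} if $\chi_S$ is $\Z^n$-stationary and $\{x\in S\}\in\cI(B_t(x))$ for every $x$. Its density is $p(S)=\EE|S\cap[0,1)^n|$. The next result involves the medium only through the $\sigma$-algebras $\cI(U)$.

\begin{proposition}\label{removal}
Assume {\rm(M)} and let $\gamma>0$. There are $i_\gamma\in\N$ and $p_\gamma>0$ with the following property. Let $S^i$, $i\ge i_\gamma$, be $2^i$-local sets with $\sum_ip(S^i)\le p_\gamma$. Then, almost surely,
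\[
\cP_\phi(u,A)\le\liminf_j\int_{A_{t_j}\setminus\delta_jS^{i_j}}\phi\big(\nabla\rho_{t_j}*T(u_j)\big)\dd x+\gamma M
\]
whenever $A\in\cA$, $\phi\in\Phi$, $i_j\ge i_\gamma$, $\e_j\le t_j=2^{i_j}\delta_j\to0$, $u_j\to u$ in $L^2(A)$ and $\cM_{\e_j}(u_j,A)\le M$.
\end{proposition}
\begin{proof}
\emph{Step 1: A hierarchy of exceptional sets.} Let $k_0=i_\gamma$ be large and $p_\gamma=k_0^{-10n}/2$. For each $i\ge k_0$ set $r_{k_0}=2^i$, $S_{k_0}=S^i$, and for $k\ge k_0$
\[
r_{k+1}=k^3r_k,\qquad S_{k+1}=\big\{x:|S_k\cap B_{r_{k+1}/2}(x)|>2|B_{3r_k}|\big\}.
\]
The dependence on $i$ is omitted. The set $S_k$ is $r_k$-local. If $x\in S_{k+1}$, the pairs of points of $S_k\cap B_{r_{k+1}/2}(x)$ at distance at least $3r_k$ form a set of measure at least $|B_{3r_k}|^2$. By Markov's inequality,
\[
p(S_{k+1})\le Ck^{6n}\big(p(S_k)^2+\alpha(r_k)\big).
\]
Since $r_k\ge2^{\max\{i,k\}}$, we have $\alpha(r_k)\le Ci^{-2}k^{-17n}$. Put $a_i=k_0^{10n}p(S^i)+i^{-2}\le1$. If $k_0$ is large, induction gives $p(S_k)\le a_ik^{-10n}$. Hence
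\[
Y_{i,k}=r_k^{-n}|S_k\cap B_{r_{k+3}}|
\]
has mean at most $Ca_ik^{-n}$. This is summable in $(i,k)$, so $Y=\sup_{i,k}Y_{i,k}$ is almost surely finite. We fix such an $\omega$.

\emph{Step 2: From one scale to the next.} Fix $j$ and drop this index. Put $s_k=\delta r_k$, $G_k=A_{s_k}\setminus\delta S_k$ and
\[
v_k=\rho_{s_k}*\dots*\rho_{s_{k_0}}*T(u).
\]
The kernel here is supported in $B_{s_k}$, and its gradient is bounded by $Cs_k^{-n-1}$. By \eqref{iso},
\begin{equation}\label{gradvk}
s_k|\nabla v_k(x)|\le C\min\{1,H_k(x)^{n/(n-1)}\},\qquad H_k(x)=s_k\fint_{B_{s_k}(x)}h_\e(u)\dd y,
\end{equation}
for $x\in A_{s_k}$. Let $x\in G_{k+1}$. Then $B_{s_{k+1}/2}(x)$ lies in $A_{s_k}$, and it meets $\delta S_k$ in measure at most $Cs_k^n$. Consider
\[
s_{k+1}\Big(\phi(\nabla v_{k+1}(x))-\rho_{s_{k+1}}*\big(\chi_{G_k}\phi(\nabla v_k)\big)(x)\Big).
\]
By Jensen's inequality and \eqref{gradvk}, this is at most $C(s_k/s_{k+1})^{n-1}=Ck^{-3(n-1)}$. By \eqref{gradvk} for $k+1$, it is also at most $CH_{k+1}(x)^{n/(n-1)}$. Taking the geometric mean with weights $1/n$ and $(n-1)/n$, we bound it by $Ck^{-3/2}H_{k+1}(x)$. Integration gives
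\begin{equation}\label{step}
\int_{G_{k+1}}\phi(\nabla v_{k+1})\dd x\le\int_{G_k}\phi(\nabla v_k)\dd x+Ck^{-3/2}M .
\end{equation}
We take $k_0$ so large that $C\sum_{k\ge k_0}k^{-3/2}\le\gamma$.

\emph{Step 3: Conclusion.} Let $k=k(j)$ be the least $k\ge k_0$ with $s_{k+2}\ge1$. Since $s_{k_0}=t_j\to0$, we have $k\to\infty$. Thus $s_k\le k^{-3}\to0$, and $A\subset B_{s_{k+3}}$ for large $j$. By \eqref{gradvk},
\[
\int_{A_{s_k}\cap\delta S_k}|\nabla v_k|\dd x\le CYs_k^{n-1}\to0 .
\]
Moreover, as $j\to\infty$ the functions $v_{k(j)}$ converge to $\chi_{\{u=1\}}$ in $L^1_{\rm loc}(A)$. The claim follows from \eqref{step} and the lower semicontinuity of the anisotropic total variation.
\end{proof}

\subsection{Proof of Theorem \ref{mainA}}
Write $\lambda=\e/\delta$. By \eqref{reg1},
\begin{equation}\label{ratio}
|\cE_{\e',\delta}(u,A)-\cE_{\e,\delta}(u,A)|\le C|\e'/\e-1|\,\cM_\e(u,A)\qquad\text{if }\tfrac12\le\e'/\e\le2,
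\end{equation}
and the same bound holds for the densities. In view of \eqref{coer}, we may assume that all ratios $\lambda_j$ are rational. Below, $\lambda$ is always rational and $\gamma$ ranges over a countable set.

The functions of finite energy form a separable space for the distance $\|u-v\|_{W^{2,2}}+\|W(u)-W(v)\|_{L^1}$, and the energies are continuous for this distance. Hence $\mm$ and $\Delta_K$ are countable infima and suprema. In particular, they are jointly measurable in $\omega$ and the center, and they are local.

\emph{Step 1: The case $0<\ell<\infty$.} We use only the action of $\Z^n$. On $\Omega\times[0,1)^n$ the density $f(\omega,y+\ell x,z)$ is stationary for the action of $\R^n$ given by
\[
(\omega,y)\mapsto\big(\tau_{\lfloor y+\ell x\rfloor}\omega,\ y+\ell x-\lfloor y+\ell x\rfloor\big).
\]
Apply Theorem \ref{known}(b) and Fubini's theorem, and remove the translation by $y$ with Lemma \ref{local}. We find that $\cE_{\ell\delta,\delta}[\omega]\to\cP_{\sigma_\ell(\omega)}$ almost surely. The translation does not affect the cell formula either, by \cite[Lemma 5.1]{D}.

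We do this for all rational $\ell$. By \eqref{ratio} and \eqref{coer}, $\sigma_\ell$ is locally Lipschitz in $\ell$, and (i) holds for its continuous extension. Lemma \ref{local} also shows that $\sigma_\ell$ and $\sigma_0$ are invariant under the group. The same holds for $\sigma_\infty$ by Lemma \ref{bulk}. So these densities are deterministic in the ergodic case.

\emph{Step 2: Iterated limits for $\ell=0$.} Assume (S). Fix $\omega$ in the event of Theorem \ref{known}(c) and $y\in\R^n$. Consider the energies with density $f(\omega,y+t\,\cdot)$ and thickness $\lambda/t$. As $\lambda\to0$ they converge to $\cP_{g(\omega,y+t\cdot)}$. As $t\to\infty$ these functionals converge to $\cP_{\sigma_0}$, by Lemma \ref{local}. We claim that
\begin{gather}
\limsup_{t\to\infty}\limsup_{\lambda\to0}t^{1-n}\mm_{\lambda,1}(Q^\nu_t(y))\le\sigma_0(\nu),\label{it1}\\
\limsup_{t\to\infty}\limsup_{\lambda\to0}\Delta_K(B_t(y))\le0,\label{it2}
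\end{gather}
where $\Delta_K$ refers to $\cE_{\lambda,1}$ and $\phi=\sigma_0$.

Let $Q_1^\nu\subset\subset A\in\cA_1$. A diagonal choice gives $(t_j,\lambda_j)$ realizing the left side of \eqref{it1}, and $u_j\to\bar u^\nu_0$ whose rescaled energies on $A$ tend to $\cP_{\sigma_0}(\bar u^\nu_0,A)$. Apply Lemma \ref{match} and shrink $A$ to obtain \eqref{it1}. For \eqref{it2}, apply Lemma \ref{good}(ii) at fixed $t$. Then let $t\to\infty$ in \eqref{sharpdefect}, using compactness in $BV$, Lemma \ref{local} and Jensen's inequality.

\emph{Step 3: The limsup inequality for $\ell\in\{0,\infty\}$.} Let $\ell=0$, and let $\nu$ be rational. For $L,k\in\N$ the function
\[
Z_{L,k}(\omega,y)=\sup_{\lambda\le1/k}\big(L^{1-n}\mm_{\lambda,1}(Q^\nu_L(y))-\sigma_0(\omega,\nu)\big)_+
\]
is bounded and stationary. By the ergodic theorem, almost surely $Z_{L,k}(\omega,\cdot/\delta)$ converges weakly$^*$ as $\delta\to0$ to a constant $\bar Z_{L,k}(\omega)$, and $\EE\bar Z_{L,k}=\EE\int_{[0,1)^n}Z_{L,k}\dd y$. By \eqref{it1} and dominated convergence, the infimum of these means is zero. Hence $\inf_{L,k}\bar Z_{L,k}=0$ almost surely. Proposition \ref{upper} now applies with $t_j=L\delta_j$.

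For $\ell=\infty$, Lemma \ref{bulk}(ii) gives, almost surely and for all $y$,
\[
\limsup_{L\to\infty}\limsup_{\lambda\to\infty}(L\lambda)^{1-n}\mm_{\lambda,1}(Q^\nu_{L\lambda}(y))\le\sigma_\infty(\nu).
\]
The same argument applies, with the supremum over $\lambda\ge k$ and with $t_j=L\e_j$.

It remains to prove the liminf inequalities. Let $A\in\cA_1$, and let $u_j\to u$ in $L^2(A)$ have bounded energy. By \eqref{coer}, $\cM_{\e_j}(u_j,A)\le M$. Fix $\gamma$ and put $K=K_\gamma$.

\emph{Step 4: Case {\rm(ii)}.} Let $t_j=L_K\e_j$ and $v_j=\rho_{t_j}*T(u_j)$. By Lemma \ref{good}(iii), each $B_{t_j}(x)$ is $K$-good for the frozen density $f(\omega,x/\delta_j,\cdot)$ and $\phi=g(\omega,x/\delta_j,\cdot)$. By (U), passing to the true density adds $C\varpi(L_K\lambda_j)=o(1)$ to $\gamma$ in \eqref{goodineq}. So \eqref{integrated} gives
\[
\int_{A_{t_j}}g(\omega,x/\delta_j,\nabla v_j)\dd x\le\cE_{\e_j,\delta_j}(u_j,A)+C\gamma M+o(1).
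\]
For every $s\in(0,1)$ the sets $\{v_j>s\}$ converge locally in measure to $\{u=1\}$. By the coarea formula, Fatou's lemma and Theorem \ref{known}(c), the lower limit of the left side is at least $\cP_{\sigma_0}(u,A)$. Let $\gamma\to0$.

\emph{Step 5: Case {\rm(iii)}.} Let $S^i$ be the set of $x$ such that $B_{2^i}(x)$ is not $K$-good for $\cE_{\lambda,1}$ and $\sigma_0$, for some $\lambda\le1/k$. It is $2^i$-local, because $\sigma_0$ is deterministic. By \eqref{it2} and dominated convergence, we can choose first $i\ge i_\gamma$ and then $k$ so that $p(S^i)\le p_\gamma$. Apply Proposition \ref{removal} to this set, all the others being empty. Together with \eqref{integrated} it gives
\begin{equation}\label{final}
\cP_{\sigma_\ell}(u,A)\le\liminf_j\cE_{\e_j,\delta_j}(u_j,A)+C\gamma M
\end{equation}
with $\ell=0$. Let $\gamma\to0$.

\emph{Step 6: Case {\rm(iv)}.} Put $L=2L_K$. Let $S^i$ be the set of $x$ such that $B_{2^i}(x)$ is not $K$-good for $\cE_{\lambda,1}$ and $\sigma_\infty$, for some $\lambda\in[2^i/L,2^{i+1}/L]$. Choose points $x_i\in2^{i+3}e_1+[0,1)^n$ such that the events $E_i=\{x_i\in S^i\}$ satisfy $\PP(E_i)\ge p(S^i)$.

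Almost surely only finitely many $E_i$ occur. Indeed, suppose that infinitely many occur for some $\omega$ in the event of Lemma \ref{bulk}. Rescale the corresponding balls to $B_1$. Along a subsequence, the thicknesses converge to some $\e\in[1/L,2/L]$, and functions witnessing $\Delta_K>1/K$ converge weakly in $W^{2,2}(B_1)$. By \eqref{ratio} and Lemma \ref{bulk}(i), their limit shows that $\Delta_K(B_1)\ge1/K$ for $\bar f$ and $\e$. This contradicts Lemma \ref{good}(iii).

We deduce that $\sum_ip(S^i)<\infty$. For $i'<i$ the covariance of $\chi_{E_{i'}}$ and $\chi_{E_i}$ is at most $\alpha(2^i)$, and $\sum_ii\,\alpha(2^i)<\infty$. So the variance of $\sum_{i\le N}\chi_{E_i}$ exceeds its mean by at most a constant. If $\sum_i\PP(E_i)=\infty$, Chebyshev's inequality would imply that infinitely many $E_i$ occur almost surely.

After replacing finitely many $S^i$ by the empty set, Proposition \ref{removal} applies. Choose $i_j\to\infty$ with $\lambda_j\in[2^{i_j}/L,2^{i_j+1}/L]$. Using \eqref{integrated} we obtain \eqref{final} with $\ell=\infty$, and we let $\gamma\to0$.\qed

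\subsection{Proof of Proposition \ref{counter}}
The use of rare stripes for $\ell=\infty$ is due to \cite{MW2}. We give the stripes random frequencies, so that the same medium also works for $\ell=0$.

Let $\beta>0$ be smooth, $1$-periodic and equal to $1$ near $0$, with $\int_0^1\beta=1$ and $\beta_3:=\int_0^1\beta^3>1$. Let $N_k$, $k\in\Z$, be independent and identically distributed nonnegative integers, unbounded and with $\PP(N_k=0)=1/2$. Set
\[
a(x)=\beta(N_kx_1)\ \text{ for }k\le x_1<k+1,\qquad f=a\,W(u)+a^{-3}|\zeta|^2 .
\]
Let $\sigma_*>0$ be the infimum of $\int_\R W(v)+|v''|^2$ over smooth $v$ equal to $\pm1$ near $\pm\infty$. Slicing and scaling give $\sigma[a'W+c'|\zeta|^2]=(a')^{3/4}(c')^{1/4}\sigma_*$ for constants $a',c'>0$. By Lemma \ref{Sholds}, (S) holds with $g\equiv\sigma_*$. The Cauchy--Schwarz inequality in \eqref{fbar} gives $\bar f\ge W+\frac2{1+\beta_3}|\zeta|^2$. Thus
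\begin{equation}\label{gap}
\min\{\sigma_0,\sigma_\infty\}\ge\Big(\frac2{1+\beta_3}\Big)^{1/4}\sigma_*>\beta_3^{-1/4}\sigma_* .
\end{equation}

Fix $\lambda$, and let $v$ be an almost optimal profile for $\int\lambda^{-1}W(v)+\lambda^3\beta_3^{-1}|v''|^2$. Suppose that all $N_k$ are large on an interval containing the support of $v'$. There $a$ and $a^3$ are weakly close to $1$ and $\beta_3$. Define $w$ by $w''=a^3v''/\beta_3$ and $w=-1$ near $-\infty$. After a correction that is small in $C^2$, we have $w=1$ to the right of the interval. The energy $\int\lambda^{-1}aW(w)+\lambda^3a^{-3}|w''|^2$ is then as close as we wish to $\beta_3^{-1/4}\sigma_*$.

Such runs of stripes occur almost surely. Given $\lambda_j\to\ell$, choose $R_j$ so that, with probability at least $1-2^{-j}$, the interval $[0,R_j]$ contains a run giving accuracy $1/j$ for $\lambda_j$. Take $\delta_j\to0$ with $\delta_jR_j\to0$ and $\e_j=\lambda_j\delta_j\to0$. Almost surely, the functions $w_j(x_1/\delta_j)$ converge to $\bar u_0^{e_1}$ in $L^2(B_1)$, and their limit energy per unit area is at most $\beta_3^{-1/4}\sigma_*$. By \eqref{gap}, the liminf inequality for $\sigma_\ell$ fails.\qed

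\section{The critical scale}\label{s:crit}
We work in the setting of Section \ref{ss:unst}. We recall some facts from \cite[Section 2.2]{DZ}. The function $I$ is convex, lower semicontinuous and nondecreasing. It is finite on $[0,s_+)$ and infinite beyond $s_+$, with $I(0)=0$ and $I(s_+)=-\log\PP(\bar b-b_0=s_+)$. If $X$ is the average of $N$ of the variables $\bar b-b_k$, then
\begin{equation}\label{cramer}
\PP(X\ge s)\le e^{-NI(s)}\quad(s\ge0),\qquad \PP(X\ge s)=e^{-N(I(s)+o(1))}\quad(0\le s<s_+).
\end{equation}
Also $I(s)\ge cs^2$, by Hoeffding's inequality.

\subsection{Stability estimates}
Let $0\le V\le s_+$, and let $P$ be a domain of bounded diameter with a uniform cone property. Then
\begin{equation}\label{piece}
\int_PV|\nabla u|^2\dd x\le C\min\big\{\|V\|_{L^n(P)}\cM_1(u,P),\ 1+\cM_1(u,P)^{3/4}\big\}.
\end{equation}
The first bound follows from the H\"older and Sobolev inequalities. The second follows from $\|\nabla u\|_2^2\le C\|u\|_2(\|\nabla^2u\|_2+\|u\|_2)$ and $\|u\|_2^2\le C(1+\cM_1(u,P)^{1/2})$.

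Let $D$ be $\R^n$, a cube of side at least $1$, or $A/\e$ with $A\in\cA_1$ and $\e$ small. Cover $D$ with bounded overlap by such subsets $P$. Use the first bound where $\int_PV^2$ is small, and the second elsewhere. For every $\gamma>0$ we get
\begin{equation}\label{gain}
\int_DV|\nabla u|^2\dd x\le\gamma\,\cM_1(u,D)+C_\gamma\int_DV^2\dd x .
\end{equation}
Finally, let $P$ be a unit cube and let $s_P\in\{-1,1\}$ be the sign of the mean of $u$ on $P$. Poincar\'e's inequality and \eqref{W} give
\begin{equation}\label{sign}
\int_P|u-s_P|^2\dd x\le C\cM_1(u,P).
\end{equation}

\begin{lemma}\label{stable}
Let $0<\theta<1$ and $\kappa_2<\kappa(\theta)$. There is $C$ with the following property. Let $L\ge3$ be an integer, $Q=Q_L(y)$ and $\Sigma=Q\setminus Q_{L-2}(y)$. If $V\ge0$ and $\int_QI(V)\le\kappa_2$, then for all $u$
\[
\int_QV|\nabla u|^2\dd x\le\theta\,\bar\cG_1(u,Q)+C\cM_1(u,\Sigma).
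\]
\end{lemma}
\begin{proof}
By \eqref{gain} and \eqref{coer}, the left side is at most $\theta\bar\cG_1(u,Q)+C$. So we may assume that $\cM_1(u,\Sigma)$ is below a small constant independent of $L$. Then, by \eqref{sign} and Poincar\'e's inequality, adjacent unit cubes of $\Sigma$ have the same sign. Since $n\ge2$, all of them have the same sign $s$, and $\int_\Sigma|u-s|^2\le C\cM_1(u,\Sigma)$.

Let $\tilde u=s+\eta(u-s)$, where $\eta\in C_c^\infty(Q)$ is a cut-off function equal to $1$ on $Q\setminus\Sigma$. Since $W(\tilde u)\le C(|u-s|^2+W(u))$, we have $\cM_1(\tilde u,\Sigma)\le C\cM_1(u,\Sigma)$. By mollification and the definition of $\kappa(\theta)$, we have $\int_QV|\nabla\tilde u|^2\le\theta\bar\cG_1(\tilde u,Q)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}(i)]
By \eqref{piece} and \eqref{coer}, condition \eqref{kappa} forces $\|V\|_{L^n}\ge c\theta$. Hence $\kappa_->0$. The criterion for $\kappa<\infty$ holds because $I$ is finite below $s_+$ and infinite above it.

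Suppose that $\kappa_-<\kappa'<\kappa$. Then there are $V_k$ and $u_k\in\pm1+C_c^\infty(\R^n)$ with
\begin{equation}\label{almost}
\int I(V_k)\dd x\le\kappa',\qquad\int V_k|\nabla u_k|^2\dd x>(1-1/k)\,\bar\cG_1(u_k,\R^n).
\end{equation}
Put $a_k=\cM_1(u_k,\R^n)^{1/2}>0$. By \eqref{gain} these numbers are bounded, and we may assume that $a_k\to a\ge0$.

By \eqref{piece}, the unit lattice cubes on which $\int V_k^2$ is below a small constant carry at most half of the second integral in \eqref{almost}. The number of the other cubes is bounded. After a translation, therefore, $\int_{Q_1}|\nabla u_k|^2\ge ca_k^2$. Changing the sign of $u_k$ if necessary, we may assume that $s_{Q_1}=1$. By \eqref{sign}, the functions $w_k=(u_k-1)/a_k$ are bounded in $W^{2,2}_{\rm loc}(\R^n)$. Along a subsequence they converge weakly to a nonconstant $w$, and $V_k$ converges weakly$^*$ to some $V$. By convexity, $\int I(V)\le\kappa'$.

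Fix $0<s<s_+/2$ and a ball $B$ with $|B|\,I(s_+-s)<\kappa-\kappa'$. Let $F_k=B\cap\{V_k\le s_+-2s\}$. Then $\int I(V_k+s\chi_{F_k})<\kappa$. The definition of $\kappa$ and \eqref{almost} give $s\int_{F_k}|\nabla w_k|^2\le C/k$. Since $\nabla w_k\to\nabla w$ in $L^2(B)$, it follows that
\[
\int_B(s_+-V)|\nabla w|^2\dd x\le2s\int_B|\nabla w|^2\dd x .
\]
This holds for all small balls. Letting $s\to0$ in the resulting pointwise inequality, we get
\begin{equation}\label{support}
\nabla w=0\quad\text{a.e.\ outside }\{V=s_+\}.
\end{equation}
The set $\{V=s_+\}$ has measure at most $\kappa'/I(s_+)$. If the law has no atom at its minimum, this measure is zero. Then $w$ is constant, a contradiction.

Let now $n\le7$. The functional $\bar\cG_1(u,\R^n)-\int V_k|\nabla u|^2$ is nonnegative on $\pm1+C_c^\infty(\R^n)$, and it is $o(a_k^2)$ at $u_k$. Compare $u_k$ with $u_k+a_k\varphi$, where $\varphi\in C_c^\infty(\R^n)$, divide by $a_k^2$, and pass to the limit. Here we use that $W^{2,2}$ embeds compactly in $L^4$ on balls. We find that $w$ minimizes, under compactly supported perturbations, the integral of
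\[
w^2(2+aw)^2+(\bar b-V)|\nabla w|^2+|\nabla^2w|^2 .
\]
By \eqref{support}, $V\nabla w=s_+\nabla w$, so the Euler--Lagrange equation has constant coefficients:
\[
\Delta^2w-(\bar b-s_+)\Delta w+4w+6aw^2+2a^2w^3=0\qquad\text{in }\R^n .
\]
The cubic term is subcritical for $n\le7$. Hence $w$ is smooth by the usual bootstrap, and real analytic by \cite{Morrey}. Its gradient vanishes on a set of positive measure, so $w$ is constant. This is again a contradiction.
\end{proof}

\subsection{Counting atypical blocks}
For $m\in\N$ and $k\in\Z^n$, let $X^m_k$ be the average of $\bar b-b$ on $m(k+[0,1)^n)$. An \emph{$R$-block} is a translate in $\Z^n$ of $\{0,\dots,R-1\}^n$.

\begin{lemma}\label{count}
For fixed values of the parameters, the following hold almost surely.
\begin{enumerate}
\item[(a)] Let $\gamma>0$. For large $m$, every finite connected set $F\subset\Z^n$ containing $0$ has at most $\gamma\,\#F$ sites with $|X^m_k|>\gamma$.
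\item[(b)] Let $0<a<a'$. The number of $R$-blocks in $[-N,N]^n$ on which $\sum_kI((X^m_k)_+)>a'$ is $o(N^{n-1})$ as $m\to\infty$, uniformly for $1\le N\le e^{am^n}$.
\item[(c)] Let $s_k\in[0,s_+)$ for $k\in\{0,\dots,R-1\}^n$, and let $a>\sum_kI(s_k)$. There is $\eta\in(0,1)$ with the following property, for large $m$ and all integers $N\ge e^{am^n}$. Every lattice cube of side $N$ in $[-N^2,N^2]^n$ contains at least $N^{n-1+\eta}$ disjoint $R$-blocks on which $X^m$ is at least the corresponding translate of $(s_k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) There are at most $C^N$ such sets with $N$ sites. By independence and Hoeffding's inequality, each of them violates the claim with probability at most $4^Ne^{-c_\gamma Nm^n}$. The sum over $N$ and large $m$ is finite.

(b) By \eqref{cramer}, $\PP(m^nI((X^m_k)_+)>s)\le e^{-s}$ for $s>0$. Let $a<a''<a'$. The exponential Chebyshev inequality, with exponent $a''/a'<1$, shows that a given block is counted with probability at most $Ce^{-a''m^n}$. So the count divided by $N^{n-1}$ has mean at most $CNe^{-a''m^n}$. This is summable over all $m$ and all dyadic $N\le2e^{am^n}$, which proves (b).

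(c) Choose $\eta>0$ with $(1-2\eta)a>\sum_kI(s_k)$. By \eqref{cramer}, for large $m$ a given block has the required property with probability at least $e^{-(1-2\eta)am^n}\ge N^{-1+2\eta}$. Among $cN^n$ disjoint blocks, the number of successes is binomial, with mean at least $cN^{n-1+2\eta}$. It is below $N^{n-1+\eta}$ with probability at most $e^{-cN}$. Sum over the $CN^{2n}$ cubes, over $m\le C\log N$ and over $N$.
\end{proof}

\subsection{Proof of Theorem \ref{mainB}(ii) and (iii)}
All auxiliary parameters below can be taken in countable sets, so one null set suffices. We omit the index $j$ and write $\lambda=\e/\delta$.

Fix a small $\gamma>0$ and put $m=\lfloor\gamma\lambda\rfloor$. After division of lengths by $\e$, the domain is $D=A/\e$, and the energies are divided by $\e^{n-1}$. Let $X(x)=X^m_k$ on the \emph{cell} $\frac m\lambda(k+[0,1)^n)$. Cells have side at most $\gamma$. Apply the $L^1$ Poincar\'e inequality to $|\nabla u|^2$ on the cells contained in $D$, and \eqref{strip} on the others. This gives
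\begin{equation}\label{coarse}
\Big|\int_D\big(\bar b-b(\lambda x)-X\big)|\nabla u|^2\dd x\Big|\le C\gamma\,\cM_1(u,D).
\end{equation}

\emph{Step 1: An a priori estimate in case {\rm(ii)}.} Choose $\theta<1$ and $\kappa_1,\kappa_2$ with
\[
\limsup\lambda^{-n}|\log\e|<\kappa_1<\kappa_2<\kappa(\theta).
\]
Let $V=X\chi_{\{X>\gamma\}}$, and let $L\ge L_{K_\gamma}$ be an integer; in particular $L\ge1/\gamma$. Let $E$ be the union of the cubes $Q_L(y)$ which either meet $\partial D$, or lie in $D$ and satisfy $\int_{Q_L(y)}I(V)>\kappa_2$. We claim that
\begin{equation}\label{few}
\int_EV^2\dd x=o(\e^{1-n}).
\end{equation}
Since $n\ge2$, the cubes of the first kind are covered by a connected family of $O(\e^{1-n})$ cells that contains the cell at the origin. By Lemma \ref{count}(a), $V$ is nonzero on a vanishing fraction of these cells.

A cube of the second kind is covered by an $R$-block of cells, with $R=R(L,\gamma)$, on which $\sum_kI((X^m_k)_+)>\kappa_2\gamma^{-n}$. These blocks lie in $[-N,N]^n$ with $N=O(1/\e)$. Since $m/(\gamma\lambda)\to1$, eventually $\log N\le\kappa_1\gamma^{-n}m^n$. By Lemma \ref{count}(b) there are $o(\e^{1-n})$ such blocks. This proves \eqref{few}.

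Define
\[
Y=\Big\{y:Q_L(y)\subset D,\ 0<\int_{Q_L(y)}I(V)\dd x\le\kappa_2\Big\},\qquad \psi=L^{-n}\chi_Y*\chi_{Q_L}.
\]
Then $0\le\psi\le1$ and $\operatorname{Lip}\psi\le C/L$. We write
\[
\int_DV|\nabla u|^2\dd x=L^{-n}\int_{\R^n}\int_{Q_L(y)\cap D}V|\nabla u|^2\dd x\dd y .
\]
For $y\in Y$ we use Lemma \ref{stable}. Its boundary terms add up to at most $CL^{-1}\cM_1(u,D)$. The other $y$ contribute at most $\int_{E\cap D}V|\nabla u|^2$, which we estimate by \eqref{gain} and \eqref{few}. We combine this with \eqref{coarse} and return to the original variables. With $\bar e$ the energy density of $\bar\cG_\e$, the result is
\begin{equation}\label{key}
\cG_{\e,\delta}(u,A)\ge\int_A\big(1-\theta\psi(x/\e)\big)\bar e(u)\dd x-C\gamma\,\cM_\e(u,A)-o(1).
\end{equation}
Here $C$ does not depend on $\gamma$ or $L$, and $o(1)$ does not depend on $u$. Take $\gamma$ small compared with $1-\theta$. Lemma \ref{weight} then gives
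\begin{equation}\label{apriori}
\cG_{\e,\delta}(u,A)\ge c\,\cM_\e(u,A)-o(1).
\end{equation}
This proves the compactness statement.

\emph{Step 2: The liminf inequality in {\rm(ii)}.} By \eqref{apriori} we may consider sequences with $\cM_\e(u,A)\le M$. We use \eqref{key} with an arbitrary small $\gamma$. Define $i$ by $2^{i-1}<4nL\lambda\le2^i$, and put $t=2^i\delta$.

Let $S^i$ be the set of $x$ such that $B_{2^i}(x)$ contains a lattice cube, of side at least $\gamma2^i/(16nL)$, on which the average of $\bar b-b$ exceeds $\gamma$. This set is $2^i$-local. Hoeffding's inequality gives $\sum_ip(S^i)<\infty$, and (M) holds by independence.

Put $G=A_t\setminus\delta S^i$. If $\psi(x'/\e)>0$, then in the original variables a cell with $X>\gamma$ lies within distance $\sqrt n(L+1)\e\le t/2$ of $x'$. Hence $\psi(\cdot/\e)=0$ on $B_{t/2}(x)$ for every $x\in G$. It follows that the weight
\[
1-\theta\psi(\cdot/\e)-\rho_t*\chi_G
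\]
takes values in $[0,1]$. Its Lipschitz constant is at most $C\gamma/\e$.

By Lemma \ref{good}(iii), all balls of radius $t$ are $K_\gamma$-good for $\bar\cG_\e$. Integrate \eqref{goodineq} over $G$, and use \eqref{key} and Lemma \ref{weight} with the weight above. We obtain
\[
\bar\sigma\int_G|\nabla\rho_t*T(u)|\dd x\le\cG_{\e,\delta}(u,A)+C\gamma M+o(1).
\]
Since $i\to\infty$, we may discard finitely many $S^i$ and apply Proposition \ref{removal}. Then we let $\gamma\to0$.

\emph{Step 3: The limsup inequality in {\rm(ii)}.} Take a recovery sequence $u_j$ for $\bar\cG_{\e_j}$ on a ball containing $\overline A$, as in the proof of Lemma \ref{local}. For small $s$, \eqref{coarse} and Fubini's theorem give
\[
\fint_{B_s}\big|(\cG_{\e_j,\delta_j}-\bar\cG_{\e_j})(u_j(\cdot+y),A)\big|\dd y\le C\gamma+\frac{C}{|B_s|}\int_A|X(x/\e_j)|\dd x .
\]
The last integral tends to zero by Lemma \ref{count}(a), and $\gamma$ is arbitrary. So the integrand on the left tends to zero along some sequence $y_j\to0$. By the proof of Lemma \ref{local}, $u_j(\cdot+y_j)$ is a recovery sequence on $A$.

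\emph{Step 4: Case {\rm(iii)}.} Let $\kappa<\kappa_1<\liminf\lambda^{-n}|\log\e|$. There are $L\in\N$, $d>0$, $u_*\in1+C_c^\infty((0,L)^n)$ and $V_*\ge0$ such that
\[
\int I(V_*)\dd x<\kappa_1,\qquad\int V_*|\nabla u_*|^2\dd x>\bar\cG_1(u_*,\R^n)+2d .
\]
Average $V_*$ on a fine grid of mesh $\gamma=L/R$, and decrease the positive values slightly. By Jensen's inequality both conditions persist. So we may assume that $V_*$ takes rational values $s_k\in[0,s_+)$ on the grid cubes of $(0,L)^n$, with $\sum_kI(s_k)<a:=\kappa_1\gamma^{-n}$.

Consider an $R$-block of cells on which $X\ge(s_k)$. Insert in it $u_*$ or $-u_*$, translated and dilated by the factor $m/(\gamma\lambda)\to1$. If $\gamma$ is small, the cell estimate behind \eqref{coarse} shows that the energy in this block is eventually at most $-d\e^{n-1}$, in the original variables.

Let $u$ be polyhedral, and fix a closed cube in $A$ that does not meet $J_u$. It contains a cube of $N^n$ cells, with $N$ of order $1/\e$. Eventually $N\ge e^{am^n}$, so Lemma \ref{count}(c) applies. Start from $\rho_\e*u$, and make the insertion in $\lfloor N^{n-1+\eta}\rfloor$ blocks. Their total volume tends to zero, so the resulting functions converge to $u$ in $L^2(A)$. Their energy is at most $C-c\e^{-\eta}\to-\infty$. Polyhedral functions are dense in $L^2(A;\{-1,1\})$, and the $\Gamma$-limsup is lower semicontinuous. This completes the proof.\qed

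\appendix
\section{}\label{s:app}
The arguments in this appendix are standard, and we include them for completeness.

\begin{lemma}\label{Sholds}
Condition {\rm(S)} holds in each of the following cases.
\begin{enumerate}
\item[(i)] The inequality in {\rm(U)} holds locally in $x$, with a modulus that may depend on $\omega$. In this case $g(\omega,x,\cdot)=\sigma[f(\omega,x,\cdot)]$.
\item[(ii)] The density $f$ is constant in $x$ on each cube $k+[0,1)^n$, $k\in\Z^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We identify all subsequential limits in Theorem \ref{known}(a). In case (i), by \eqref{coer}, freezing the density at $x$ changes $\mm(Q^\nu_t(x))$ by a factor that tends to $1$ as $t\to0$, uniformly in $\e\le t$.

In case (ii) the same applies in the interior of each cube. Let $x$ lie in the relative interior of a face, and let $\nu$ be normal to it. Near $x$ the density is invariant under dilations about $x$ and under translations along the face. The argument for \eqref{tiling} shows that, for small $t$, the quantity $t^{1-n}\mm(Q^\nu_t(x))$ converges as $\e\to0$ to its infimum over $\e\le t$. The remaining pairs $(x,\nu)$ do not affect $\cP_g$, and there we put $g=C_0$. In both cases the formula obtained for $g$ is measurable and stationary.
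\end{proof}

\begin{lemma}\label{bulk}
Let $f$ be a regular random density. Almost surely the limit \eqref{fbar} exists for all $z$. It defines a continuous density $\bar f\in\cF$, invariant under the group. On the same event, let $t_j\to\infty$, let $y_j/t_j$ be bounded, and put $f_j(x,z)=f(\omega,y_j+t_jx,z)$. Then for every fixed $\e\in(0,1]$:
\begin{enumerate}
\item[(i)] if $u_j\rightharpoonup u$ in $W^{2,2}(B_1)$, then $\liminf_j\int\rho f_j(x,D_\e u_j)\ge\int\rho\bar f(D_\e u)$;
\item[(ii)] the upper limit of $\mm(Q^\nu_1)$ for $(f_j,\e)$ is at most $\mm(Q_1^\nu)$ for $(\bar f,\e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $K\in\N\cup\{\infty\}$ put
\[
\mu^K_z(U)=\inf\Big\{\int_Uf(\omega,x,u,\xi,\zeta+\nabla^2\varphi)\dd x:\varphi\in C_c^\infty(U),\ \|\varphi\|_{C^2}\le K\Big\}.
\]
This process is stationary, subadditive and bounded in modulus by $Ch(z)|U|$. Competitors that do better than $\varphi=0$ satisfy $\fint_U|\nabla^2\varphi|^2\le Ch(z)$. By \eqref{reg1} and \eqref{reg2}, the functions $z\mapsto\mu^K_z(U)/|U|$ are therefore locally equicontinuous.

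Apply the subadditive ergodic theorem \cite{AK,LM} for rational $z$, and extend by equicontinuity. Almost surely, for all $z$, all $K$ and all cubes $Q$,
\[
\lim_{t\to\infty}\frac{\mu^K_z(tQ)}{|tQ|}=\bar f^K(z),\qquad
\bar f^K(z)=\inf_{N\in\N}N^{-n}\,\EE\big[\mu^K_z((0,N)^n)\,\big|\,\cI_{\rm inv}\big]\ \text{ for rational }z,
\]
where $\cI_{\rm inv}$ is the $\sigma$-algebra of $\Z^n$-invariant events. Exchanging infima shows that $\bar f^K\downarrow\bar f^\infty=\bar f$. By comparison with slightly larger and smaller cubes, the same limits hold along $y_j+t_jQ$. In particular $\bar f$ is invariant. The bounds defining $\cF$ follow from Jensen's inequality and the choice $\varphi=0$. After a dilation, it suffices to prove (i) and (ii) for $\e=1$, on a ball and a cube of arbitrary size.

(i) The gradients converge strongly, so we may add $C|\xi|^2$ to $f$ and $\bar f$ and assume that $f\ge0$. We use the decomposition lemma \cite[Lemma 2.15]{FMu} for Hessians. Along a subsequence, it gives $\varphi_j\rightharpoonup0$ in $W^{2,2}$ such that $|\nabla^2\varphi_j|^2$ is equi-integrable and $\nabla^2(u_j-u-\varphi_j)\to0$ in measure. Cutting off $\varphi_j$ near the boundary of a cube $Q$, we get for every $z$
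\[
\liminf_j\int_Qf_j\big(x,z+(0,0,\nabla^2\varphi_j)\big)\dd x\ge|Q|\bar f(z).
\]
Let $z_k$ be the function obtained by averaging $D_1u$ on the dyadic cubes of generation $k$. For fixed $R$ set
\[
F_{j,k}=\chi_{\{|z_k|\le R\}}\,f_j\big(x,z_k+(0,0,\nabla^2\varphi_j)\big)
\]
on the support of the weight. These functions are equi-integrable. By \eqref{reg1} and \eqref{reg2}, for each $\gamma>0$ the measure of $\{F_{j,k}>f_j(x,D_1u_j)+\gamma\}$ tends to zero as $j\to\infty$ and then $k\to\infty$. Hence
\[
\liminf_j\int\rho f_j(x,D_1u_j)\ge\limsup_k\liminf_j\int\rho F_{j,k}\ge\int_{\{|D_1u|<R\}}\rho\bar f(D_1u).
\]
Let $R\to\infty$.

(ii) Let $u$ be a competitor with finite energy. Let $\eta$ be a compactly supported cut-off function, equal to $1$ wherever $u$ differs from the boundary datum. By \eqref{W}, replacing $u$ by $(1-\theta\eta)u$ changes its $\bar f$-energy by $o(1)$ as $\theta\to0$. After this replacement, $W^*=\sup_{|s|\le\theta}W(u+s)$ is integrable.

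Let $x_0$ be a Lebesgue point of $D_1u$, of $\bar f(D_1u)$ and of $W^*+h(D_1u)$. Put $z=D_1u(x_0)$, and choose $K<\infty$ with $\bar f^K(z)\le\bar f(z)+\gamma$. For a cube $Q$ centered at $x_0$, almost minimizers of $\mu^K_z(y_j+t_jQ)$ rescale to $\varphi_j\in C_c^\infty(Q)$, with $|\nabla^2\varphi_j|\le K$ and $\varphi_j\to0$ in $C^1$. Use equicontinuity where $D_1u$ is close to $z$, and the bound $C_K(1+W^*+h(D_1u))$ elsewhere. If $Q$ is small, we obtain
\[
\limsup_j\int_Qf_j(x,D_1(u+\varphi_j))\dd x\le\int_Q\bar f(D_1u)\dd x+2\gamma|Q| .
\]
By Vitali's theorem, finitely many disjoint cubes of this kind cover the domain up to arbitrarily small measure. We leave $u$ unchanged on the remainder and let $\gamma\to0$.
\end{proof}

\end{document}
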